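\documentclass[aps,twocolumn,nofootinbib,a4paper]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{A sharp criterion for day--night cycles to hold closed chemistry on the edge of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been suggested, on heuristic grounds, that celestial cycles could have kept a prebiotic chemistry with two degrees of freedom between thermal equilibrium and chaos. We determine exactly which closed, reversible, non-catalytic mass-action networks with two degrees of freedom allow this. The answer depends only on stoichiometry. In three explicit configurations, every response to every periodic forcing is asymptotically periodic. For every other network there are Arrhenius rates, in detailed balance at all temperatures, for which a one-parameter family of daily temperature cycles produces entrainment, observable chaos, and an aperiodic but non-mixing attractor on the edge of chaos. No food supply or autocatalysis is needed. The equilibrium of a monomer with its dimer and trimer is already of this kind, and for it a day with a single temperature maximum suffices.
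\end{abstract}
\maketitle

\section{Ecosystem facet}

A sealed mixture at a fixed temperature runs down to equilibrium. Zhang \cite{Zhang} proposed that celestial cycles spared the earliest chemical ecosystems this fate without making them fully chaotic. In that proposal, two active concentrations and a periodic perturbation suffice, the same perturbation can both induce and suppress chaos, and in between lies a state that is aperiodic but not mixing. The argument is qualitative and identifies no chemistry that reaches this state. We prove that the state exists, and determine which networks in a broad class can reach it.

Consider reversible reactions $y_r\rightleftharpoons y_r'$ among $n$ species, with $y_r,y_r'\in\mathbb Z_{\ge0}^n$ and $\zeta_r=y_r'-y_r\ne0$. Mass action gives
\begin{equation}\label{ma}
\dot x=\sum_r\big(k_r^+(t)\,x^{y_r}-k_r^-(t)\,x^{y_r'}\big)\,\zeta_r .
\end{equation}
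Throughout, every species takes part in some reaction, and the network is
\begin{itemize}
\item \emph{closed}: a vector of positive molecular masses is orthogonal to all $\zeta_r$;
\item \emph{non-catalytic}: no species occurs on both sides of one reaction;
\item \emph{planar}: the $\zeta_r$ span a plane $S$.
\end{itemize}
The numbers of species and reactions, and the reaction orders, are arbitrary. A positive solution stays in a compact polygon $(x+S)\cap\mathbb R^n_{\ge0}$, its \emph{class}. Time is measured in days, and the time-one map of a class is the \emph{day map}.

We call a rate law \emph{thermal} if, as functions of the inverse temperature $\theta$, all rate constants have Arrhenius form with positive activation energies, and
\begin{equation}\label{db}
\ln(k_r^+/k_r^-)=\zeta_r\cdot g(\theta)
\end{equation}
for an affine function $g$ with values in $\mathbb R^n$. This is detailed balance at every temperature. At any constant temperature, every positive solution then tends to the unique positive equilibrium of its class \cite{HJ,CDSS}. Any lasting activity is therefore due to the cycle.

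Our criterion involves two finite sets of lines through the origin of $S$. These are the \emph{reaction lines} $\mathbb R\zeta_r$ and the \emph{species lines} $\{v\in S:v_i=0\}$. A line may be of both kinds, and each set has at least two members. We regard the lines as points of the projective circle, and call the network \emph{tame} if one of the following holds.
\begin{enumerate}
\item[(T1)] Some closed arc with distinct endpoints contains all species lines and has no reaction line in its interior.
\item[(T2)] There are three lines altogether.
\item[(T3)] In some linear coordinates every line is an axis or a diagonal, and either the species lines are just the axes or the reaction lines are just the diagonals.
\end{enumerate}

The other networks will reproduce the family
\begin{equation}
H_a(X,Y)=(X^2+a,\;X).
\end{equation}
We call a family $P_a$ of maps of a class \emph{$\varepsilon$-quadratic} if there are affine coordinates $(X,Y)$, depending affinely on $a$, with two properties. The real square $|X|,|Y|<1/\varepsilon$ consists of positive compositions. Also, $P_a(X,Y)$ extends holomorphically to the complex polydisc $|X|,|Y|,|a|<1/\varepsilon$, and differs there from $H_a$ by less than $\varepsilon$. Known results translate this closeness into dynamics (see the end of Sec.~\ref{dyn}).

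\begin{proposition}\label{regimes}
For small enough $\varepsilon$, every $\varepsilon$-quadratic family of day maps, or of their iterates, displays the following regimes.
\begin{enumerate}
\item[(i)] \emph{Entrainment.} For $a$ near $0$ there is an attracting fixed point.
\item[(ii)] \emph{Edge of chaos.} For some $a$ near $-1.401$ there is an invariant Cantor set that attracts almost every point of an open set. The motion on it is the dyadic adding machine, so it is aperiodic, uniquely ergodic, of zero entropy and not mixing. Its largest Lyapunov exponent is zero.
\item[(iii)] \emph{Observable chaos.} For a set of $a$ of positive measure there is an ergodic Sinai--Ruelle--Bowen (SRB) measure with a positive Lyapunov exponent. It gives the time averages for a set of initial compositions of positive area.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{main}
Consider a closed, reversible, non-catalytic, planar network.
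\begin{enumerate}
\item[(a)] If it is tame, then for all non-negative, piecewise continuous, $1$-periodic rate constants, every solution of \eqref{ma} converges to a periodic solution that repeats after a whole number of days.
\item[(b)] If it is not tame, fix any $\varepsilon>0$ and any interval of positive temperatures. There are a class, a thermal rate law, and a one-parameter family of piecewise constant daily temperature cycles within that interval, whose day maps are $\varepsilon$-quadratic.
\end{enumerate}
Thus periodic forcing can place the network on the edge of chaos if and only if it can make it chaotic, and this happens if and only if the network is not tame.
\end{theorem}

For two reactions the criterion is simple (see Lemma~\ref{config}). Form the ratios $\zeta_{2i}/\zeta_{1i}$ for the species common to both. The network is not tame exactly when \emph{two of these ratios have opposite signs and different absolute values}. The enzyme scheme $E+A\rightleftharpoons C\rightleftharpoons E+B$ is therefore tame, and so is the pair $A+B\rightleftharpoons C$, $A\rightleftharpoons B$. The first two steps of polymerization,
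\begin{equation}\label{trimer}
A+B\rightleftharpoons C,\qquad 2A\rightleftharpoons B,
\end{equation}
have ratios $2$ and $-1$, so this network is not tame. For it we can also prescribe a simple shape for the day.

\begin{theorem}\label{four}
For the network \eqref{trimer}, fix $\varepsilon>0$ and temperatures $0<T_1<T_2<T_3<T_4$. There are a class, a thermal rate law with both associations exothermic, and a one-parameter family of daily cycles consisting of just the four plateaus $T_3,T_4,T_2,T_1$, in this order, such that a fixed iterate of the day map is $\varepsilon$-quadratic.
\end{theorem}

Three species and two reversible reactions are the fewest possible.\footnote{A closed network with fewer of either has classes of dimension at most one. The day map is then increasing, and all its orbits converge.}

Chaos in chemical kinetics has a long history. It has been observed numerically in forced open models (e.g., \cite{TK,NRS}), and proved for the forced Lotka--Volterra system \cite{PZ} and for kicked limit cycles with strong shear \cite{WY,OS}. Autonomous examples are still being found and analysed \cite{ST,PS,TS}. None of these is a closed mixture in detailed balance. Closer in spirit is Sontag's construction \cite{Sontag} of equations that settle under every constant input but become chaotic under a periodic one; those equations are built for the purpose and obey no thermodynamic constraint. On the side of suppression, there are sufficient conditions for entrainment based on invariant norms \cite{RBS,AAS}, and tests for invariant norms and cones \cite{BG,Duvall}. Part (a) of Theorem~\ref{main} applies these known ideas. To our knowledge, the converse (b), the resulting classification, and Theorem~\ref{four} are new.

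\section{Stoichiometric facet}

We first show that tame networks cannot be made chaotic, and then describe what the others must contain.

\begin{pf}[Proof of Theorem~\ref{main}(a)]
Let $v$ be the difference of two solutions in one class. A one-way reaction with vector $\zeta$ contributes $\zeta\sum_i d_iv_i$ to $\dot v$. Here $i$ runs over its reactants, and $d_i\ge0$ is a partial derivative of its rate, averaged over the segment joining the solutions. Reactants have $\zeta_i<0$ because the network is non-catalytic. Hence
\begin{equation}\label{diff}
\dot v=\sum_{\zeta,i}c_{\zeta i}(t)\,(\Pi_{\zeta i}-I)\,v,\qquad
\Pi_{\zeta i}v=v-\frac{v_i}{\zeta_i}\zeta ,
\end{equation}
with bounded coefficients $c_{\zeta i}=-\zeta_id_i\ge0$. Each $\Pi_{\zeta i}$ projects along a reaction line onto a different species line. A short Euler step for \eqref{diff} is a convex combination of $v$ and its projections. So a closed convex set preserved by all the projections is forward invariant for \eqref{diff} (cf.\ \cite{BG,AAS,Duvall}).

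In case (T1), let $K$ be one of the two sectors over the arc. Each reaction line bounds a closed half-plane containing $K$. Projection along that line maps the half-plane onto the ray in which the species line meets $K$. Thus $K$ and $-K$ are invariant. Choose coordinates in which $K$ is a quadrant, and take $v(t)=x(t+1)-x(t)$. Either $v$ enters $K$ or $-K$ and remains there, or it always stays in one of the other two open quadrants. In each case both coordinates of the bounded sequence $x(1),x(2),\dots$ are eventually monotone, so it converges to a fixed point of the day map. This last argument is that of \cite{dMS}.

In case (T2), make the three lines the long diagonals of a regular hexagon. Every projection sends vertices to vertices or to the origin, so the hexagon is invariant. In case (T3), a projection along an axis onto a diagonal does not occur, and all the others preserve the square $|v_1|+|v_2|\le1$. In both cases the day map is non-expansive in a polygonal norm. By Weller's theorem \cite[Ch.~4]{LN}, every orbit of a self-map of a compact set that is non-expansive in a polyhedral norm converges to a periodic orbit.
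\end{pf}

\begin{lemma}\label{config}
A network that is not tame has species $A,B$ and reactions $R_1,R_2$ with the following property. Suitable positive multiples $\alpha,\beta$ of $x_A,x_B$ are coordinates on each class, in which $R_1$ has direction $(1,1)$ and $R_2$ has direction $(-\gamma,1)$. Moreover, either
\begin{enumerate}
\item[(I)] $\gamma>1$; or
\item[(II)] $\gamma=1$, a reaction $R_3$ has direction $(0,1)$, and for some species $C$ the differential $dx_C$ is a positive multiple of $-d\alpha-d\beta$ or of $-d\alpha+d\beta$.
\end{enumerate}
\end{lemma}

\begin{pf}
Say that four distinct lines \emph{alternate} if, around the circle, they are in turn reaction and species lines. Suppose no four lines alternate. If a species line is not a reaction line, it lies between two consecutive reaction lines, and the closed arc between these contains all species lines. If a reaction line is not a species line, it lies between two consecutive species lines, and the complementary arc has no reaction line in its interior. Both cases give (T1). Otherwise the two sets coincide and have at most three members, giving (T1) or (T2).

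So four lines alternate. Use the two species as coordinates. One reaction line then has positive slope and the other negative slope, and scaling gives the stated directions with $\gamma>0$. Exchanging $A$ and $B$ inverts $\gamma$. We therefore obtain (I) unless every alternating quadruple has $\gamma=1$, that is, cross-ratio $-1$.

In that case fix one quadruple. There is no fifth line. Indeed, such a line would share an arc, cut out by the two members of the other kind, with one member of its own kind. Replacing that member would preserve alternation and change the cross-ratio.

Since (T3) fails, some axis is a reaction line and some diagonal is a species line. After exchanging $A$ and $B$ if necessary, the axis has direction $(0,1)$. The species that depend on $\alpha$ are now of two types, with differentials proportional to $d\alpha$ or to $d\alpha\pm d\beta$, and both types occur. Conservation of mass forces both signs of the $d\alpha$ coefficient to occur. Hence two species of different types have opposite signs. Rename them $A$ and $C$. This may reverse $d\alpha$, which only exchanges $R_1$ and $R_2$. We arrive at (II).
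\end{pf}

With two reactions only (I) is possible, and it is the condition on ratios given above. Conversely, the proof of Theorem~\ref{main}(b) uses only (I) or (II), so by part (a) each of them excludes tameness.\footnote{Case (II) is needed. The network $A+B\rightleftharpoons2C$, $A\rightleftharpoons B$, $B\rightleftharpoons C$ satisfies it, although every pair of its reactions is tame.}

\section{Dynamical system facet}\label{dyn}

In this section we run the one-way reactions one at a time. Section~\ref{cel} shows that temperature can imitate this.

A \emph{step} is the flow of a single one-way reaction, with a fixed rate constant, for a positive time called the \emph{dose}. A \emph{word} is a finite composition of steps. The vector fields are polynomial, so a word is holomorphic near every point of the class, boundary included, and also in its doses. We use only $R_1$, $R_2$ and, in case (II), $R_3$.

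\begin{lemma}\label{complete}
Suppose all reactants of a one-way reaction are present at $x$, and that moving from $x$ in its direction first exhausts exactly one of them, $x_i$. As the dose tends to infinity, the step converges to the projection along the reaction onto $\{x_i=0\}$, uniformly on a complex neighbourhood of $x$.
\end{lemma}

\begin{pf}
One affine coordinate is conserved, and $w=x_i$ obeys $\dot w=-w^pm$. Here $p\ge1$, and $m$ is a polynomial with value $m_0>0$ at the point of exhaustion. Near that point $\operatorname{Re}m>m_0/2$. After a finite time, a small complex neighbourhood of $x$ has been carried as close to that point as we wish, with $\arg w$ small. If $p=1$, then $|w|$ decays exponentially from then on. If $p>1$, then $\operatorname{Re}w^{1-p}$ grows at a rate of at least $(p-1)m_0/2$. In both cases $w$ stays small and tends to zero uniformly.
\end{pf}

We call this limit a \emph{completion}. An \emph{extended word} is a composition of steps and completions. It is a uniform limit of words on a complex neighbourhood of its starting point.

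Next consider a corner of a class at which exactly two species vanish. Write their concentrations as $\sigma$ times new variables, and let $\sigma\to0$. After a constant rescaling of its time, each one-way vector field converges, locally uniformly on $\mathbb C^2$, to the field obtained by freezing all other species. We call the limit the \emph{corner model}. A completion that exhausts one of the two scarce species is the same linear projection for all small $\sigma$. Thus an extended word of the corner model is the limit, with all derivatives, of rescaled extended words of the true system.

\begin{lemma}\label{corner}
In a corner model with coordinates $\alpha,\beta\ge0$, let a reaction $R$ have direction $(1,1)$, and let $R'$ be a reaction not parallel to it. For each $\mu\ne0$ there are three-step words converging, in $C^2$ on compact sets, to
\begin{equation}\label{Gamma}
\begin{gathered}
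(\alpha,\beta)\mapsto\Gamma(\alpha-\beta-\mu),\\
\Gamma(z)=\big(z+W(z),\,W(z)\big).
\end{gathered}
\end{equation}
Here $W$ is analytic, $W>\max(0,-z)$, $W''>0$, $W'(-\infty)=-1$ and $W'(+\infty)=0$. If the third step is replaced by a completion, the same limit holds away from $\alpha-\beta=\mu$, with $W$ replaced by $\max(0,-z)$.
\end{lemma}

\begin{pf}
Up to positive constants, the two fields of $R$ are $(1,1)$ and $-\alpha^p\beta^q(1,1)$, with $p,q\ge1$. Both conserve $z=\alpha-\beta$. The first step uses the former to add $(L,L)$, with $L$ large.

The second step uses one direction of $R'$. Its rate is a monomial of some degree $d$, equal to $L^d(1+O(1/L))$ at bounded distance from $(L,L)$. With a dose proportional to $L^{-d}$, this step tends to a translation as $L\to\infty$. Choose the direction and the constant so that it changes $z$ by $-\mu$. The claim about completion is now immediate.

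For the third step, apply $-\alpha^p\beta^q(1,1)$ with dose $1$. Along this flow the function
\[
J(\alpha,\beta)=\int_0^\infty(\alpha+s)^{-p}(\beta+s)^{-q}\,ds
\]
increases at unit rate. On each line of constant $z$ it decreases from $\infty$ to $0$, so $(z,J)$ are analytic coordinates on the open quadrant. Near $(L,L)$, $J$ and its derivatives tend to zero. This gives \eqref{Gamma}, with $\Gamma$ the level curve $J=1$.

The integrand is the exponential of a function with positive definite Hessian, so $D^2J$ is positive definite. Differentiating $J(\Gamma)=1$ twice gives
\[
D^2J(\Gamma',\Gamma')=\alpha^{-p}\beta^{-q}\,W'' ,
\]
and hence $W''>0$. For fixed $w>0$, we have $J(z+w,w)\to0$ as $z\to+\infty$, so $W(z)\to0$. By symmetry, $z+W(z)\to0$ as $z\to-\infty$. Convexity then gives the limits of $W'$.
\end{pf}

Now choose a class with a corner at $\alpha=\beta=0$ where all other species are present. In case (II), arrange also that $x_C$ is a positive multiple of $1-\alpha\mp\beta$, and that the species other than $A,B,C$ are positive on the square $0\le\alpha,\beta\le1$. Let $e$ be the open edge $\beta=0$, parametrized by $\alpha$. An \emph{edge map} is the restriction of an extended word that takes an open piece of $e$ into $e$.

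\begin{lemma}\label{parts}
The following edge maps exist.
\begin{enumerate}
\item[(1)] A \emph{fold} $\Pi\circ\Phi$ with a nondegenerate critical point $c$. Here $\Phi$ is a word, $\Phi(c)$ is a positive composition, and $\Pi$ is the completion of $R_2$ that exhausts $B$.
\item[(2)] An \emph{expansion} $F$, with a fixed point of multiplier $\lambda$, $|\lambda|>1$.
\item[(3)] For any two points of $e$, a \emph{transport} taking the first to the second, with nonzero derivatives in $\alpha$ and in one of its doses.
\end{enumerate}
\end{lemma}

\begin{pf}
Nondegenerate critical points and repelling fixed points survive $C^2$-small perturbations. It therefore suffices to find them in the limits of Lemma~\ref{corner}, and then take $L$ large and $\sigma$ small.

(1) Apply Lemma~\ref{corner} at the origin with $R=R_1$ and $R'=R_2$, followed by $\Pi(\alpha,\beta)=(\alpha+\gamma\beta,0)$. The limiting edge map is
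\begin{equation}\label{h}
\alpha\mapsto h(\alpha-\mu),\qquad h(z)=z+(1+\gamma)W(z).
\end{equation}
We have $h>0$ and $h''>0$, and $h'$ runs from $-\gamma$ to $1$. For large $\mu$, the map \eqref{h} thus has a nondegenerate critical point with $\alpha>0$.

(2) In case (I), the same map has the fixed point $\alpha=z+\mu=h(z)>0$, where $(1+\gamma)W(z)=\mu$. As $\mu\to\infty$ we have $z\to-\infty$, so the multiplier tends to $-\gamma<-1$.

In case (II) with $x_C\propto1-\alpha-\beta$, run $R_3$, $R_1$ and $R_2$ to completion in the true system, exhausting $C$, $A$ and $B$ in turn. For $0<\alpha<1/2$ this gives
\[
(\alpha,0)\mapsto(\alpha,1-\alpha)\mapsto(0,1-2\alpha)\mapsto(1-2\alpha,0).
\]
The fixed point $1/3$ has multiplier $-2$.

In case (II) with $x_C\propto\chi=1-\alpha+\beta$, use the corner model at $(\alpha,\beta)=(1,0)$, where $B$ and $C$ vanish. In its coordinates $(\beta,\chi)$, the directions of $R_3$ and $R_2$ are $(1,1)$ and $(1,2)$. After a scaling of one coordinate, either can serve as $R$ in Lemma~\ref{corner}, with the other as $R'$. Use the version with completion twice. First lower the invariant $\chi-\beta$ of $R_3$ by $2$, and then raise the invariant $\chi-2\beta$ of $R_2$ by $3$. Near $\chi=1$ this gives
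\[
(0,\chi)\mapsto(2-\chi,0)\mapsto(0,2\chi-1).
\]
The fixed point $1$ has multiplier $2$.

(3) From a point of $e$, produce $B$ by $R_1$ with a small dose $\tau$, and exhaust it by $R_2$. The resulting map is analytic in $(\alpha,\tau)$ and has the form $\alpha+\tau u(\alpha)+O(\tau^2)$ with $u>0$. Exchanging the two reactions gives $u<0$. On a compact part of $e$ we can thus move by any sufficiently small nonzero amount, with both derivatives nonzero. A finite chain of such moves joins any two points.
\end{pf}

We now magnify the fold by repeating the expansion. The scaling is modelled on the one used near homoclinic tangencies \cite{PT}.

\begin{proposition}\label{words}
For every $\varepsilon>0$ there is an $\varepsilon$-quadratic family of words, in which one dose depends affinely on $a$ and the others are fixed.
\end{proposition}

\begin{pf}
Let $z$ be the coordinate on $e$ centred at $c$. Words are local diffeomorphisms, so $\Phi(e)$ is a regular curve. It has a quadratic tangency with the direction of $R_2$ at $\Phi(c)$. Hence there are affine coordinates $(\xi,\eta)$ centred at $\Phi(c)$, such that $\Pi$ depends only on $\eta$ and
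\begin{equation}\label{parab}
\Phi(z)=\big(z+O(z^2),\;z^2+O(z^3)\big).
\end{equation}
For small $\delta\ne0$, put
\begin{equation}\label{zoom}
\xi=\delta Y,\qquad \eta=\delta^2(X-a).
\end{equation}
By \eqref{parab}, any map of the form
\begin{equation}\label{target}
(X,Y)\mapsto\Phi\big(\delta X+O(\delta^2)\big)
\end{equation}
equals $H_a+O(\delta)$ in these coordinates, on each fixed complex polydisc.

Let $w$ be the coordinate on $e$ centred at the fixed point of $F$. Let $U_\tau$ be a transport from $\Pi\Phi(c)$ to that point, where $\tau$ is the offset of its distinguished dose. Let $V$ be a transport from that point to $c$. Then
\begin{align*}
U_\tau\Pi(\xi,\eta)&=u_1\eta+u_2\tau+O(|\eta|^2+|\tau|^2),\\
V(w)&=u_3w+O(w^2),
\end{align*}
with $u_1u_2u_3\ne0$. Koenigs' linearization gives $F^N(w)=\lambda^Nw+O(|\lambda^Nw|^2)$, uniformly in $N$ while $\lambda^Nw$ is small. Take
\[
\delta=\frac1{u_1u_3\lambda^N},\qquad \tau=\frac{u_1}{u_2}\,\delta^2a .
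\]
Then $U_\tau\Pi=u_1\delta^2X+O(\delta^4)$, so the extended word
\[
\Phi\circ V\circ F^N\circ U_\tau\circ\Pi
\]
has the form \eqref{target}. Fix $N$ so large that it is within $\varepsilon/2$ of $H_a$ on the closed polydisc of radius $1/\varepsilon$.

Every intermediate point lies within $O(\delta)$ of the starting point of the next factor. For large $N$, it therefore lies in the fixed neighbourhood on which that factor is a uniform limit of words. Replacing the finitely many completions by long enough steps adds an error below $\varepsilon/2$. Finally, for large $N$ the real square consists of positive compositions, and all doses are positive for real $a$.
\end{pf}

It remains to see what closeness to $H_a$ implies. Regimes (ii) and (iii) rest on published theorems, which we quote.

\begin{pf}[Proof of Proposition~\ref{regimes}]
By Cauchy's estimates, closeness extends to derivatives on smaller polydiscs. Regime (i) follows because the origin is a fixed point of $H_0$ with both eigenvalues zero.

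For (ii), take the second component of $P_a$ as a new coordinate $X$, and keep $Y$. This change is close to the identity. It puts $P_a$ in the H\'enon-like form $(X^2+a+Q,X)$, with $Q(X,Y,a)$ holomorphic and $O(\varepsilon)$ on any fixed polydisc. Among holomorphic H\'enon-like maps near the one-dimensional ones, the infinitely period-doubling renormalizable maps form a submanifold of codimension one. The quadratic family crosses it transversally at the Feigenbaum value $a=-1.401\ldots$ \cite[Sec.~4]{CLM}. Our nearby family therefore crosses it too.

Each map on this submanifold has an invariant Cantor set carrying the dyadic adding machine, with one zero and one negative Lyapunov exponent \cite[Sec.~5 and Thm.~6.3]{CLM}. Every point of an open region either has this Cantor set as its limit set, or lies on the stable manifold of one of countably many saddle orbits \cite{GST}, \cite[Thm.~4.1]{LM}. Those manifolds have zero area.

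For (iii), we use Berger's theorem \cite{Berger}. There is $b>0$ such that, if $Q$ has $C^2$ norm below $b$ on $[-3,3]^3$, then $(x,y)\mapsto(x^2+a,0)+Q(x,y,a)$ has an ergodic, hyperbolic, physical SRB measure for a set of $a$ near $-2$ of positive measure. Put $x=X$ and $y=b'Y$, with $b'>0$ fixed and much smaller than $b$. Our family then has this form with $Q=(0,b'x)+O(\varepsilon)$ in $C^2$, and the theorem applies for small $\varepsilon$.
\end{pf}

\section{Celestial mechanics facet}\label{cel}

A temperature cycle cannot switch reactions on separately, since it acts on all of them through one variable, subject to \eqref{db}. Different activation energies nevertheless allow each one-way reaction to dominate at a temperature of its own.

\begin{pf}[Proof of Theorem~\ref{main}(b)]
Let $[\theta_-,\theta_+]$ be an allowed range of inverse temperatures. The words of Proposition~\ref{words} use two or three reactions, no two of them parallel. Choose $g^0,g^1\in\mathbb R^n$ that are independent as functionals on $S$, with $\zeta_r\cdot g^1\ne0$ for these reactions. The functions $s\mapsto\zeta_r\cdot(g^0+sg^1)$ then have simple, distinct zeros. Making $s$ a suitable affine function of $\theta$, we obtain an affine $g_0(\theta)$ for which these zeros $\theta_r$ lie in $(\theta_-,\theta_+)$. Define
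\[
\ell_r^\pm(\theta)=2\theta_r\theta-\theta_r^2\pm\rho\,\zeta_r\cdot g_0(\theta)
\]
for the reactions used, and $\ell_r^\pm=-1\pm\rho\,\zeta_r\cdot g_0$ for the rest.

The first two terms describe the tangent to the parabola $\theta^2$ at $\theta_r$. So for small $\rho>0$, the two functions $\ell_r^\pm$ of a used reaction cross at $\theta_r$ and exceed all the others there. Each is the strict maximum just to one side of $\theta_r$. Thus each one-way reaction $j$ that we use has an interior point $\theta^{(j)}$ at which $\ell_j$ is strictly largest.

Choose $\theta_0<\theta_+$ above all the $\theta^{(j)}$. For every one-way reaction of the network, set
\begin{equation}\label{arr}
\ln k_j(\theta)=M\big[\ell_j(\theta)-E(\theta-\theta_0)\big].
\end{equation}
This satisfies \eqref{db} with $g=2M\rho g_0$. Fix $E$ so large that all activation energies are positive, the bracket of each used $j$ is positive at $\theta^{(j)}$, and every bracket is negative at $\theta_+$.

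Replace a step of reaction $j$ with dose $D$, at unit rate constant, by a plateau at $\theta^{(j)}$ of duration $D/k_j(\theta^{(j)})$. As $M\to\infty$, the duration tends to zero. With the plateau rescaled to unit length, the vector field tends to $D$ times that of reaction $j$ alone, locally uniformly in the complex state and dose. Spend the rest of the day at $\theta_+$, where the vector field tends to zero.

By continuous dependence on the vector field, the day maps converge to the family of words, uniformly on the closed polydisc. For large $M$ they are $\varepsilon$-quadratic.
\end{pf}

The cycles just constructed have many plateaus, because the expansion is repeated within one day.\footnote{The same continuity argument allows the jumps to be replaced by short monotone ramps. It also shows that the conclusion persists under small changes of the Arrhenius parameters.} For the network \eqref{trimer}, the repetition can be left to successive days.

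\begin{pf}[Proof of Theorem~\ref{four}]
Use the corner model at pure trimer, with $\alpha$ and $\beta$ the rescaled concentrations of monomer and dimer. A day consists of four steps.
\begin{enumerate}
\item In the morning, dimers split. A dose $D$ turns $\alpha-\beta$ into $\alpha+\nu\beta$, where $\nu=2-3e^{-D}$ can be any number in $(-1,2)$.
\item At noon, trimers split, adding $(L,L)$.
\item In the evening, monomers dimerize with dose $\mu/(3L^2)$. This lowers $\alpha-\beta$ by $\mu+O(1/L)$.
\item At night, monomers and dimers combine with dose $1$.
\end{enumerate}
During the night $z=\alpha-\beta$ is constant, and
\[
\frac1{\beta(t)}=\frac{e^{zt}}{\beta(0)}+\int_0^te^{zs}\,ds .
\]
The right side has positive real part for $0\le t\le1$, $|\operatorname{Im}z|<1$ and $\beta(0)=L+O(1)$ with $L$ large. As $L\to\infty$, the word therefore converges to
\begin{equation}\label{G}
G(\alpha,\beta)=\Gamma(\alpha+\nu\beta-\mu),\qquad W(z)=\frac z{e^z-1}.
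\end{equation}
The convergence is locally uniform in complex $\alpha,\beta,\nu$ with $|\operatorname{Im}(\alpha+\nu\beta)|<1$.

Write $G^j=\Gamma(z_j)$ and $\omega=\alpha+\nu\beta$. Then $z_1=\omega-\mu$, and
\begin{equation}\label{daily}
z_{j+1}=h_\nu(z_j)-\mu,\qquad h_\nu(z)=z+\frac{(1+\nu)z}{e^z-1}.
\end{equation}
In the strip $|\operatorname{Im}z|<1$, up to exponentially small errors, $h_\nu(z)$ equals $z$ as $\operatorname{Re}z\to+\infty$ and $-\nu z$ as $\operatorname{Re}z\to-\infty$. For bounded $\omega$, $1<\nu<2$ and $\mu\to\infty$, we get $z_2=\mu(\nu-1)-\nu\omega+o(1)$. By induction,
\begin{equation}\label{orbit}
\begin{gathered}
z_{3+j}=\mu f_j(\nu)+(-\nu)^{j+1}\omega+o(1),\\
f_j(\nu)=\frac{(-\nu)^j(\nu^2-\nu-1)-1}{1+\nu},
\end{gathered}
\end{equation}
provided $f_0,\dots,f_{j-1}$ are negative.

Let $\varphi$ be the golden ratio. For even $N\ge2$, the equation $\nu^N(\nu^2-\nu-1)=1$ has a unique root $\nu_N$ in $(\varphi,2)$. This root is simple, and $\nu_N\to\varphi$. At $\nu_N$ we have $f_N=0$ and $f_N'>0$. For $j<N$ we have $f_j<0$, since the first term of its numerator has modulus $\nu_N^{\,j-N}<1$.

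Put $\nu=\nu_N+\kappa/\mu$, and let $\mu\to\infty$ with $N$ fixed and $\kappa$ bounded. By \eqref{orbit},
\begin{equation}\label{return}
G^{N+3}\to\Gamma\big(f_N'(\nu_N)\,\kappa-\nu_N^{N+1}(\alpha+\nu_N\beta)\big).
\end{equation}
Let $c_N$ be the critical point of $h_{\nu_N}$, and let $q_N=h_{\nu_N}''(c_N)/2$. Both converge as $N\to\infty$, the latter to a positive number. In the coordinates
\[
\xi=\alpha-\beta-c_N,\qquad
\eta=\frac{\alpha+\nu_N\beta-h_{\nu_N}(c_N)}{q_N},
\]
the curve $\Phi(z)=\Gamma(c_N+z)$ satisfies \eqref{parab} uniformly in $N$. Set $\delta=-1/(q_N\nu_N^{N+1})$, and define $\kappa$ as an affine function of $a$ by
\[
f_N'(\nu_N)\,\kappa=\nu_N^{N+1}h_{\nu_N}(c_N)+c_N+\delta a .
\]
With \eqref{zoom}, the limit in \eqref{return} is $\Phi(\eta/\delta+\delta a)=\Phi(\delta X)$, which equals $H_a+O(\delta)$.

These limits hold on the complex polydisc as well. There $\operatorname{Im}\omega$ and $\operatorname{Im}\kappa$ are $O(\delta^2)$ for large $\mu$, because $f_N'(\nu_N)$ is of exact order $\nu_N^N$. Also $f_j'(\nu_N)=O(\nu_N^N)$ for $j\le N$. Hence $\operatorname{Im}z_j=O(\delta)$ at every stage, and the orbit stays in the strip where \eqref{G} applies. Choose $N$, $\mu$, $L$ and $1/\sigma$ large, in this order. We obtain a family of four-step words of the true system whose $(N+3)$th iterate is within $\varepsilon/2$ of $H_a$ on the closed polydisc. Only the morning dose depends on $a$, and it does so analytically.

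Finally, number the reactions $A+B\to C$, $2A\to B$, $B\to2A$, $C\to A+B$ by $j=1,\dots,4$. Let $\theta_j=1/T_j$, and let $D_1$ be the night dose at unit rate constant. Fix $E>2\theta_1$ and set
\[
k_j=D_1\exp\!\big(M[\,2\theta_j\theta-\theta_j^2-\theta_1^2-E(\theta-\theta_1)\,]\big).
\]
The activation energies $M(E-2\theta_j)$ are positive and increase with $j$, so both associations are exothermic. Condition \eqref{db} can be solved for $g$ because the two reaction vectors are independent.

As $M\to\infty$, reaction $j$ dominates at $\theta_j$. Moreover $k_1(\theta_1)=D_1$, while $k_j(\theta_j)\to\infty$ for $j>1$. Give the first three plateaus the durations that deliver their doses, and let the night fill the rest of the day. As in the preceding proof, the day map converges to the word near each stage of the orbit. Its $(N+3)$th iterate is therefore $\varepsilon$-quadratic for large $M$.
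\end{pf}

\section{Conclusion}

The scenario of \cite{Zhang} can be realized in a mixture that exchanges only heat with its surroundings. A monomer, its dimer and its trimer reach equilibrium at every constant temperature. With suitable rate laws and a daily cycle, the same mixture can be entrained, chaotic, or aperiodic without being mixing, according to the length of the morning. Nonlinearity and periodic forcing alone are not enough, however. In the class studied here, the scenario is possible precisely when (T1)--(T3) all fail.

These are existence results, and they have limits. The attractors are local, and we give no lower bound on their basins or parameter windows. The rate laws are constructed rather than measured. The temperature range can be narrow only because the activation energies can be large, so the rate constants themselves vary strongly. Regime (ii) requires one parameter to be tuned, and we have not shown that any natural process does the tuning. Catalytic networks, and networks with more degrees of freedom, remain unclassified.

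The results also suggest where experiments might look. Thermal cycling of a well-mixed tame network will end in a periodic response, whatever the waveform. Reversible oligomerization is a better candidate, and \eqref{daily} gives a limiting return map against which measurements on successive days could be compared.

\end{document}
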